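\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
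\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Homogeneity of singularities for varieties\\[1mm]
with several complex structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract:} By a theorem of Verbitsky, a hypercomplex variety is locally a union of planes. We extend this theorem to arbitrary sets of complex structures with the same smooth functions, replacing the quaternionic relations by a sharp condition on one tangent space. We also show that desingularization by normalization needs only $C^1$ regularity.
\end{quote}

\tableofcontents

\section{Introduction}

A hypercomplex variety is a real analytic variety with complex structures which multiply as the imaginary quaternions do. Verbitsky \cite{V2} proved that its singularities are locally homogeneous. Together with \cite{V1}, this shows that it is locally isomorphic to a union of planes, so that its normalization is smooth. In \cite{V3} he obtained the same conclusion when only two non-proportional induced complex structures are assumed integrable. All these results require a quaternion action and a common real analytic structure.

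In this paper we determine how much of these assumptions is needed. Let $\cJ$ be {\em any} set of complex structures on a germ $(M,x)$, all with the same $C^\infty$ functions. They act on the Zariski tangent space $T$. Call a composition factor of $T$ {\bf scalar} if all elements of $\cJ$ agree on it up to sign. Let $\delta$ be the total multiplicity of the scalar factors which occur more than once (Definition \ref{defect}). Our main result, Theorem \ref{main}, gives holomorphic coordinates in which
\[
 M=\bigcup_\alpha L_\alpha\times N_\alpha\subset\C^{n-l}\times\C^l,
 \qquad l\le\delta,
\]
where the $L_\alpha$ are linear subspaces. In particular, $M$ is a union of planes when $\delta=0$. For this it is enough that the commutator of two of the structures be invertible at $x$. In the hypercomplex case $IJ-JI=2K$, and we recover Verbitsky's theorem. The bound $l\le\delta$ is attained for every semisimple $T$ (Example \ref{exsharp}).

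We then lower the regularity. If the complex structures share only a $C^1$ structure and $\delta=0$, all branches of $M$ are still smooth (Theorem \ref{c1}). If the quaternionic relation holds as well, the normalization is a hypercomplex manifold, and the weak normalization has weighted homogeneous singularities (Theorem \ref{c1hyper}). Both regularity assumptions are sharp. Homogeneity fails in class $C^k$ for each finite $k$, and smoothness of the normalization fails in the Lipschitz class (Examples \ref{exck} and \ref{exlip}).

Apart from \cite{V1,V2,V3}, the closest earlier work is due to Ephraim \cite{E}. He proved unique factorization for reduced irreducible germs, and used it to list the irreducible germs with a given underlying real analytic germ. Hauser and M\"uller \cite{HM} proved unique factorization for formal germs. We follow \cite{E} and \cite{V2} in comparing several product decompositions of one complexification. Our problem, however, concerns the relative position of different branches. Conical local models are also known for hyperk\"ahler quotients \cite{May} and for symplectic singularities \cite{XZG}, and a notion of hypercomplex space allowing finite quotients is proposed in \cite{B}. In those settings a common $C^1$ structure is in general absent, and we do not treat them.

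Section \ref{secalg} is algebraic. Where \cite{V2} uses an automorphism acting on the tangent space as a dilatation, we use binary operations, with no restriction on their eigenvalues. Section \ref{secmain} applies this to the ring of Taylor series on $M$ and proves convergence. Section \ref{secc1} deals with the class $C^1$, by a separate geometric argument.

\section{Preliminaries}

\subsection{Compatible complex structures}

By a complex structure on a topological space we mean a structure of reduced complex analytic space. We work with germs. The irreducible components of a germ are called its {\bf branches}.

\begin{definition}\label{compat}
Let $1\le k\le\infty$. A non-empty set $\cJ$ of complex structures on $(M,x)$ is {\bf $C^k$-compatible} if $M$ is given as a closed subset of a germ $(U,x)$ of a $C^k$-manifold, together with $C^k$-charts $z_J:(U,x)\to(\C^n,0)$, $J\in\cJ$, such that $z_J$ maps $(M,J)$ isomorphically onto an analytic subvariety.
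\end{definition}

The chart $z_J$ defines a continuous field of operators on $TU$ with square $-1$, which we also denote by $J$. We put $T=T_xU$.

An analytic set is non-singular wherever it is a $C^1$-submanifold. Indeed, its tangent spaces there are complex by continuity, so it is the graph of a holomorphic map. Hence $\Sing M$ does not depend on $J\in\cJ$. Neither do the branches, which are the closures of the local connected components of $M\setminus\Sing M$.

\subsection{Taylor series and hypercomplex varieties}

We use a theorem of Malgrange (\cite{Mal}, Chapter VI, Theorem 3.5): if a smooth function vanishes on a real analytic germ, then its Taylor series lies in the ideal generated by the real analytic functions vanishing on that germ.

\begin{lemma}\label{taylor}
Let $Z\subset(\C^n,0)$ be an irreducible analytic germ, and $\fa\subset\C[[z]]$ the completion of its ideal. Then the Taylor series of the smooth complex-valued functions vanishing on $Z$ form the ideal of $\C[[z,\bar z]]$ generated by $\fa$ and $\bar\fa$.
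\end{lemma}

\begin{pf}
By Borel's theorem these series form an ideal, and it contains $\fa$ and $\bar\fa$. For the converse, Malgrange's theorem lets us consider a real analytic $g(z,\bar z)$ vanishing on $Z$. Near a non-singular point, the diagonal is a totally real submanifold of $Z\times\bar Z$ of maximal dimension. Since $Z\times\bar Z$ is irreducible, $g(z,w)$ vanishes on it. A product of reduced germs is reduced, so $g$ lies in the required ideal.
\end{pf}

Irreducibility is needed here: the function $z_1\bar z_2$ vanishes on $\{z_1z_2=0\}$. For this reason we shall keep track of a separate ideal for each branch.

\begin{claim}\label{intrinsic}
Complex structures on $(M,x)$ which have the same smooth functions, or the same real analytic functions, are $C^\infty$-compatible, with $T$ the Zariski tangent space. In particular, this holds for the induced complex structures of a hypercomplex variety.
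\end{claim}

\begin{pf}
For each $J$, choose a holomorphic embedding $z_J$ of minimal dimension. Fix one structure $I$, and extend $z_Jz_I^{-1}$ and its inverse to smooth maps $\phi,\psi$ of the ambient spaces. The components of $\psi\phi-\id$ vanish on every branch of $z_I(M)$. By Lemma \ref{taylor}, setting $\bar z=0$ in their Taylor series gives elements of the completed ideal of $z_I(M)$. By minimality these have no linear terms. The same applies to setting $z=0$. Thus $d(\psi\phi)=1$ at the origin, and likewise $d(\phi\psi)=1$. So the maps $\phi$ are charts.
\end{pf}

\subsection{The defect}

Regard $T$ as a module over the real algebra generated by $\cJ$, and fix $I\in\cJ$.

\begin{definition}\label{defect}
A simple module is {\bf scalar} if every $J\in\cJ$ acts on it as $I$ or as $-I$. It then has real dimension $2$, and is determined by these signs. The {\bf defect} $\delta$ of $\cJ$ at $x$ is the sum of the multiplicities of those scalar modules which occur at least twice in a composition series of $T$.
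\end{definition}

The defect does not depend on $I$.

\begin{remark}\label{remdefect}
If $IJ-JI$ is invertible on $T$ for some $I,J\in\cJ$, there are no scalar factors, and $\delta=0$. The defect of $\cJ$ can also vanish when that of every pair is positive. For instance, let $J_a$, $a=1,2,3$, act on $\HH^3$ as $j$ on the $a$-th summand and as $i$ on the other two.
\end{remark}

\section{Homogeneity and desingularization}

\subsection{The main results}

Following \cite{V2}, we say that a germ has a {\bf locally homogeneous singularity} if its completed local ring is isomorphic to the completion of the associated graded ring, by a map inducing the identity on graded rings. A union of linear subspaces has this property. A germ is {\bf weighted homogeneous} if it is isomorphic to the germ of $\operatorname{Spec}A$ at the vertex, for a finitely generated graded algebra $A=\C\oplus A_1\oplus A_2\oplus\cdots$.

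\begin{theorem}\label{main}
Let $\cJ$ be a $C^\infty$-compatible set of complex structures on $(M,x)$, of defect $\delta$, and let $I\in\cJ$. Then there is an $I$-holomorphic chart $U\to\C^{n-l}\times\C^l$, with $l\le\delta$, in which every branch $M_\alpha$ of $M$ is the product of a linear subspace $L_\alpha\subset\C^{n-l}$ and an analytic germ $N_\alpha\subset\C^l$.
\end{theorem}

\begin{corollary}\label{homog}
If $\delta=0$, then $(M,I)$ is isomorphic near $x$ to a union of linear subspaces, and so has a locally homogeneous singularity. This holds whenever $IJ-JI$ is invertible at $x$ for some $J\in\cJ$.
\end{corollary}

By Claim \ref{intrinsic}, the case $IJ=-JI$ contains the main theorem of \cite{V2}.

\begin{theorem}\label{c1}
Let $\cJ$ be a $C^1$-compatible set of complex structures on $(M,x)$, with $\delta=0$. Then all branches of $M$ are non-singular. In particular, the normalization of $(M,J)$ is smooth for every $J\in\cJ$.
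\end{theorem}

We call a $C^k$-compatible pair $I,J$ {\bf $C^k$-hypercomplex} if $IJ=-JI$ on $T$ and on the tangent spaces to $M$ at its non-singular points. Recall that the {\bf weak normalization} of a variety is the same topological space, equipped with the continuous functions which are holomorphic on the non-singular part.

\begin{theorem}\label{c1hyper}
Let $I,J$ be a $C^1$-hypercomplex pair on $(M,x)$. Then each branch of $M$ is a real analytic hypercomplex manifold, and the weak normalization of $(M,I)$ is weighted homogeneous at $x$.
\end{theorem}

\subsection{Sharpness of the assumptions}

\begin{example}\label{exsharp}
Let $\cJ$ be a set of linear complex structures on a vector space $T$ which is semisimple as a module. This is automatic if they preserve a common Euclidean metric. Write $T=T'\oplus\bigoplus_\chi\C^{r_\chi}$, where the summands $\C^{r_\chi}$ are the scalar isotypic components of multiplicity $r_\chi\ge2$. Choose irreducible curve germs $N_\chi\subset\C^{r_\chi}$ of embedding dimension $r_\chi$. Then $M=T'\times\prod N_\chi$ is analytic for all $J\in\cJ$, and its Zariski tangent space is $T$.

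The points of maximal embedding dimension form $T'\times0$. So the number $l$ of Theorem \ref{main} cannot be less than $\sum r_\chi=\delta$. If $\delta>0$, then $M$ is irreducible and singular. It is not homogeneous, since its tangent cone is supported on a linear space. Thus, for semisimple $T$, the condition $\delta=0$ is necessary as well as sufficient for Corollary \ref{homog}, or Theorem \ref{c1}, to hold for all $M$.
\end{example}

\begin{example}\label{exck}
For each finite $k$ there is a $C^k$-hypercomplex germ which is not homogeneous. Put $q=k+1$, and write $(\HH^2,i)=\C^2_z\times\C^2_w$. Let $M$ be the union of the quaternionic lines $L_t=\{w=tz\}$, $t=0,1,\dots,q+2$. Choose a smooth function $\psi$ on $\HH^2\setminus0$, homogeneous of degree $0$, equal to $1$ on $L_0$ and to $0$ on the other $L_t$. The map
\[
 z_I(z,w)=\bigl(z,\ w+\psi(z,w)\,(z_1^q,0)\bigr)
\]
is a $C^k$-chart, tangent to the identity and holomorphic on each $L_t$. Together with a linear chart $z_J$ for $j$, it defines a $C^k$-hypercomplex pair.

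Suppose that $(M,I)$ is homogeneous. The branches of a cone are cones, and a smooth cone is linear. So there is a formal automorphism $(F',F'')$ of $\C^2\times\C^2$, tangent to the identity, which maps each $z_I(L_t)$ to $L_t$. Then $F''(z,tz)=tF'(z,tz)$ for $t=1,\dots,q+2$. The terms of degree $\le q$ in $z$ are polynomials in $t$ of degree $\le q+1$, so they agree at $t=0$ too. Thus $F''(z,0)$ has order $>q$, and $F''(z,(z_1^q,0))$ has leading term $(z_1^q,0)$. But this series must vanish, because $z_I(L_0)$ is mapped to $L_0$.
\end{example}

\begin{example}\label{exlip}
For each induced complex structure, the quadratic invariants identify $\HH/\pm1$ with a quadratic cone in $\C^3$. The transition maps between these cones are positively homogeneous of degree $1$ and smooth off the vertex, hence bi-Lipschitz. The cone is normal and singular.
\end{example}

\section{Complete rings with binary operations}\label{secalg}

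\subsection{Configurations}

Fix a finite set of indices $\alpha$.

\begin{definition}
A {\bf configuration} $X$ is a ring $R\cong\C[[z_1,\dots,z_n]]$ with a family of proper ideals $\fa_\alpha$. Its tangent space is $TX=(\fm/\fm^2)^*$, where $\fm$ is the maximal ideal. A {\bf morphism} $f:X'\to X$ is a local $\C$-algebra homomorphism $f^*:R\to R'$ such that $f^*\fa_\alpha\subset\fa'_\alpha$ for all $\alpha$. We call $X$ {\bf linear} if, in some coordinates, all $\fa_\alpha$ are generated by linear forms.
\end{definition}

The product $X\times X'$ is the completed tensor product, with the $\alpha$-th ideal generated by $\fa_\alpha$ and $\fa'_\alpha$. The constant map $0$ is always a morphism. We call $X$ {\bf indecomposable} if $TX\ne0$ and $X$ is not a product of two configurations with non-zero tangent spaces. A {\bf retract} of $X$ is a configuration $P$ with morphisms $\iota:P\to X$ and $\rho:X\to P$ such that $\rho\iota=\id$.

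\begin{claim}\label{inv}
If morphisms $f:X\to X'$ and $g:X'\to X$ have invertible differentials, then $f$ is an isomorphism.
\end{claim}

\begin{pf}
Put $h=gf$. Then $h^*$ is a ring automorphism, and the ideals $(h^*)^{-j}\fa_\alpha$ form an ascending chain. The chain stabilizes, so $h^*\fa_\alpha=\fa_\alpha$. Hence $f^{-1}=h^{-1}g$ is a morphism.
\end{pf}

Next comes a form of Fitting's lemma, the usual tool for direct decompositions; for local algebras compare \cite{HM,Sa}.

\begin{lemma}\label{fitting}
Let $f$ be an endomorphism of $X$. Write $TX=V\oplus V'$, with $df$ invertible on $V$ and nilpotent on $V'$. Then $X$ has a retract $(P,\iota,\rho)$ such that $d(\iota\rho)$ is the projection to $V$ along $V'$.
\end{lemma}

\begin{pf}
The finite-dimensional algebra $R/\fm^j$ is the direct sum of the image and the kernel of a high power of $f^*$. The image is a subalgebra and the kernel is an ideal. So the projection to the image is a ring homomorphism. It is a polynomial in $f^*$, and therefore preserves the images of the $\fa_\alpha$. These projections are compatible as $j$ varies. Since ideals are closed, their limit is an idempotent endomorphism $e$ of $X$, with the required differential.

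Choose coordinates $(u,v)$ with $e^*u=u$ and $e^*v=0$. Let $P$ be $\C[[u]]$ with the ideals $\fa_\alpha|_{v=0}$. Then $\iota(u)=(u,0)$ and $\rho(u,v)=u$ are morphisms.
\end{pf}

The following lemma combines the homogenizing automorphisms of \cite{V2} with the classical argument of Hopf and Cartier for smoothness of groups.

\begin{lemma}\label{hopf}
Suppose there is a morphism $m:X\times X\to X$ whose two partial differentials are invertible. Then $X$ is linear.
\end{lemma}

\begin{pf}
By Claim \ref{inv}, $m(\cdot,0)$ and $m(0,\cdot)$ are automorphisms. Precomposing with their inverses, we may assume that $dm(u,v)=u+v$. Then $f(z)=m(z,z)$ has differential $2$. The operator $f^*-2$ acts on $\fm^j/\fm^{j+1}$ as $2^j-2$, so it is invertible on $\fm^2$. We can therefore correct the coordinates by elements of $\fm^2$ to obtain $f(z)=2z$. All the ideals $\fa_\alpha$ are invariant under this dilatation, hence homogeneous.

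Let $g\in\fa_\alpha$ be homogeneous of degree $j$. The $\alpha$-th ideal of $X\times X$ is homogeneous and contains $g(m(z,w))$. So it contains the part of degree $j$, which is $g(z+w)$.

Now restrict everything to the subspace cut out by the linear forms in $\fa_\alpha$. Suppose the restricted ideal is non-zero, and let $g\neq0$ be a homogeneous element of least degree $j\ge2$. By minimality, $g(z+w)=g_1(z)+g_2(w)$ for some forms $g_1,g_2$ of degree $j$. Setting $w=0$ or $z=0$ gives $g_1=g_2=g$. Setting $z=w$ then gives $2^jg=2g$, a contradiction.
\end{pf}

\subsection{Admissible operators}

\begin{definition}
An operator $G\in\End(TX)$ is {\bf admissible} if there is a morphism $m_G:X\times X\to X$ with $dm_G(u,v)=Gu+(1-G)v$. The set of admissible operators is denoted by $\cG(X)$.
\end{definition}

\begin{claim}\label{adm}
The set $\cG(X)$ contains $1$, and is closed under products and under $G\mapsto1-G$. If $X=P\times P'$, then the projection $e$ to $TP$ is admissible, and $eGe|_{TP}\in\cG(P)$ for all $G\in\cG(X)$.
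\end{claim}

\begin{pf}
For $1$, $GH$ and $1-G$, send $(z,w)$ to $z$, to $m_G(m_H(z,w),w)$ and to $m_G(w,z)$. For $e$, send $((p,p'),(q,q'))$ to $(p,q')$. For the last assertion, restrict $m_G$ to $P\times P$ and project to $P$.
\end{pf}

\begin{lemma}\label{split}
Let $X$ be indecomposable and not linear. Then every $G\in\cG(X)$ is nilpotent or unipotent.
\end{lemma}

\begin{pf}
Write $TX=V_0\oplus V_1\oplus V_*$, where $V_0,V_1$ are the generalized eigenspaces of $G$ for $0,1$, and $V_*$ is the sum of the others. Put $m=m_G$.

The composition of $m(\cdot,0)$ and $m(0,\cdot)$ has differential $G(1-G)$. Lemma \ref{fitting} gives a retract $(X_*,\iota_*,\rho_*)$ with tangent space $V_*$. By Lemma \ref{hopf}, applied to $\rho_*\circ m\circ(\iota_*\times\iota_*)$, the configuration $X_*$ is linear.

The operator $G|_{V_*}$ is the differential of an endomorphism of $X_*$. So it preserves the linear subspaces which define $X_*$, and so does any polynomial in it. In particular, $c=-G(1-G)^{-1}|_{V_*}$ is an endomorphism of $X_*$. The endomorphism
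\[
 z\mapsto m\bigl(z,\ \iota_*c\rho_*(z)\bigr)
\]
of $X$ has differential $G$ on $V_0\oplus V_1$ and $0$ on $V_*$. Lemma \ref{fitting} now gives a retract $(X_1,\iota_1,\rho_1)$, with $d\rho_1$ the projection to $V_1$ along $V_0\oplus V_*$. Replacing $G$ by $1-G$, we obtain $(X_0,\iota_0,\rho_0)$ in the same way.

The morphism $(\rho_0,\rho_1,\rho_*):X\to X_0\times X_1\times X_*$ has invertible differential. So does the morphism
\[
 (z_0,z_1,z_*)\mapsto m\bigl(m(\iota_1z_1,\iota_*z_*),\ \iota_0z_0\bigr)
\]
in the opposite direction: its differential is $1-G$ on $V_0$, $G^2$ on $V_1$, and $G(1-G)$ on $V_*$. By Claim \ref{inv}, $X\cong X_0\times X_1\times X_*$. Our assumptions force $TX=V_0$ or $TX=V_1$.
\end{pf}

We can now detect the non-linear factors of a configuration in its tangent space.

\begin{proposition}\label{factors}
Let $S=N\times S'$, with $N$ indecomposable and not linear. Let $e$ be the projection of $TS$ to $TN$, and let $\cR\subset\End(TS)$ be the algebra spanned by $\cG(S)$. In a composition series of the $\cR$-module $TS$, the factors on which $e\ne0$ are one-dimensional and isomorphic to each other. Their number is $\nu=\dim TN$.
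\end{proposition}

\begin{pf}
Consider the linear form $\chi(a)=\tr(ea)/\nu$ on $\cR$, and let $G,H\in\cG(S)$. By Claim \ref{adm} and Lemma \ref{split}, $\chi(G)=1$ if $eGe$ is invertible on $TN$, and $\chi(G)=0$ otherwise. It follows that $\chi(eGeH)=\chi(G)\chi(H)$.

The operator $E=eG(1-e)$ is admissible, and $E^2=0$. So
\[
 (1-E)^jH=H-jEH
\]
is admissible for all $j\ge0$. Since $\chi$ is bounded on $\cG(S)$, we obtain $\chi(EH)=0$. Hence
\[
 \chi(GH)=\chi(eGeH)+\chi(EH)=\chi(G)\chi(H),
\]
and $\chi$ is a character of $\cR$. For $a\in\cR$ this gives $\tr\bigl((eae)^j\bigr)=\nu\chi(a)^j$ for all $j\ge1$. Thus $\chi(a)$ is the only eigenvalue of $eae$ on $TN$.

Let $V$ be a composition factor with $eV\ne0$. As $eV$ is a subquotient of $TN$, the number $\chi(a)$ is the eigenvalue of $eae$ on $eV$. So $\chi$ factors through the image of $\cR$ in $\End V$. By Burnside's theorem this image is all of $\End V$, which has a character only if $\dim V=1$. Thus $V$ is the module given by $\chi$. The number of such factors is $\tr e=\nu$.
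\end{pf}

\section{Local rings of varieties with compatible complex structures}\label{secmain}

\subsection{Convergence}

A configuration is {\bf convergent} if its ring is $\C[[z]]$ and its ideals are generated by convergent series. We use Artin's theorem \cite{A}: a formal solution of a system of analytic equations agrees, to any prescribed order, with a convergent solution. The comparison of initial forms below is a standard use of the Artin--Rees lemma (compare \cite{Ei}).

\begin{lemma}\label{conv}
(i) A retract of a convergent configuration is isomorphic to a convergent configuration.

(ii) If two convergent configurations are isomorphic, then there is a convergent isomorphism between them.
\end{lemma}

\begin{pf}
(i) Let $(P,\iota,\rho)$ be a retract of a convergent $X$. Denote the ring of $P$ by $R=\C[[u]]$ and its ideals by $\fp_\alpha$. Let $F_\alpha$ be a row of convergent generators of $\fa_\alpha$. Since $\rho\iota=\id$, the row $f_\alpha=F_\alpha\circ\iota$ generates $\fp_\alpha$. Let $B_\alpha$ be a matrix whose columns generate the relations between the entries of $f_\alpha$. By the Artin--Rees lemma there is $c\ge1$ such that, for all $\alpha$ and $j\geq 0$, the elements of order $\ge j+c$ in $\fp_\alpha$ and in $\im B_\alpha$ lie in $\fm^j\fp_\alpha$ and $\fm^j\im B_\alpha$ respectively.

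Apply Artin's theorem to the equations $(F_\alpha\circ\iota)B_\alpha=0$, with unknowns $\iota$ and $B_\alpha$. We obtain a convergent solution $\iota',B'_\alpha$, congruent to $\iota,B_\alpha$ modulo $\fm^{c+1}$. The rows $f'_\alpha=F_\alpha\circ\iota'$ generate ideals $\fp'_\alpha$, which define a convergent configuration $P'$. The morphism $\theta=\rho\iota':P'\to P$ is tangent to the identity.

We claim that the initial form of any non-zero $g\in\fp'_\alpha$ is the initial form of an element of $\fp_\alpha$. Drop the index $\alpha$, and write $g=f'v$ with a column $v$ of the largest possible order $j$. Suppose that $\ord(fv)>j+c$. Then $fv=fw$ with $\ord w>j$. So $v-w=By$, and we can take $\ord y\ge j-c$. Since $f'B'=0$,
\[
 g=f'\bigl(w+(B-B')y\bigr).
\]
The column on the right has order $>j$, contrary to the choice of $v$. Hence $\ord(fv)\le j+c$. But $g-fv$ has order $>j+c$, and the claim follows.

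The ideals $\theta^*\fp_\alpha\subset\fp'_\alpha$ therefore have the same initial forms. So they coincide, and $\theta$ is an isomorphism.

(ii) Being a morphism is expressed by a system of analytic equations, whose unknowns are the map and the coefficients expressing the pulled back generators. By Artin's theorem, an isomorphism $\theta$ has the same differential as some convergent morphism $\theta'$. Apply Claim \ref{inv} to $\theta'$ and $\theta^{-1}$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

Let $S$ be the following configuration, indexed by the branches $M_\alpha$. Its ring consists of the Taylor series at $x$ of the smooth complex-valued functions on $U$. Its $\alpha$-th ideal consists of the series of the functions vanishing on $M_\alpha$. No complex structure enters this definition, and $TS=T\otimes\C$.

For $J\in\cJ$, let $X_J$ be the convergent configuration formed by the ideals of the germs $z_J(M_\alpha)$, and let $\bar X_J$ be its complex conjugate. By Lemma \ref{taylor},
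\[
 S=X_J\times\bar X_J .
\]
The corresponding projection $(1-iJ)/2$ of $T\otimes\C$ is admissible by Claim \ref{adm}. So the algebra $\cR$ spanned by $\cG(S)$ contains $\cJ$.

Decompose $X_I$ into indecomposable factors and collect the linear ones:
\[
 X_I\cong L\times N_1\times\dots\times N_s ,
\]
where $L$ is linear and no $N_a$ is. The ideals of $X_I$ are radical, because the completion of a reduced analytic local ring is reduced. Hence the ideals of its retracts are radical. The only proper radical ideals of $\C[[t]]$ are $0$ and $(t)$, so $\nu_a=\dim TN_a\ge2$ for all $a$.

Fix a composition series of the $\cR$-module $T\otimes\C$. By Proposition \ref{factors}, the projection $e_a$ to $TN_a$ equals $1$ on exactly $\nu_a$ of its factors, and these are one-dimensional and isomorphic. On them $I$ acts as $i$, since $Ie_a=ie_a$. Different indices $a$ give different factors, since $e_ae_b=0$ for $a\neq b$.

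Now restrict the action to $\cJ$. The complexification of a simple real module is either simple or a sum of two conjugate simple modules. It has a one-dimensional factor precisely when the module is scalar. In that case it has exactly one factor on which $I=i$, and this factor determines the module. By the Jordan--H\"older theorem, each $N_a$ therefore accounts for $\nu_a\ge2$ isomorphic scalar factors of $T$, and no factor is counted twice. This gives
\[
 l:=\sum_a\nu_a\le\delta .
\]

By Lemma \ref{conv}, we may replace $N_1\times\dots\times N_s$ by a convergent configuration $N$, and choose the isomorphism $X_I\cong L\times N$ convergent. Since completion is faithfully flat, this isomorphism identifies the corresponding ideals of convergent series. It is the required chart. \rule{4pt}{4pt}

\section{Desingularization in the class $C^1$}\label{secc1}

In this section $\cJ$ is $C^1$-compatible and $\delta=0$. Passing to a subset of $\cJ$ with the same linear span in $\End T$ does not change $\delta$, so we assume that $\cJ$ is finite.

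The defect is positive at a point exactly when the tangent space has an invariant flag $V_1\subset V_2\subset V_3\subset V_4$ with $V_2/V_1$ and $V_4/V_3$ scalar and isomorphic. By compactness of flag manifolds, this is a closed condition. Shrinking $U$, we assume that the defect vanishes everywhere.

A germ in $U$ is called {\bf $\cJ$-analytic} if it is analytic in all the charts $z_J$. Its branches and its singular set are again $\cJ$-analytic.

\subsection{Limits of tangent planes}

\begin{lemma}\label{nash}
Let $Z$ be an irreducible $\cJ$-analytic germ at a point $y$. Then the tangent planes to $Z$ at non-singular points $p$ converge, as $p\to y$, to a single plane $P\subset T_yU$.
\end{lemma}

\begin{pf}
Let $\Gamma$ be the set of limit planes, a subset of the real Grassmannian of $T_yU$. For each $J$, it is the fibre over $y$ of the Nash modification of $(Z,J)$. So it is a closed subvariety of the Grassmannian of $J$-complex planes.

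Suppose that $\Gamma$ is infinite. Take $P\in\Gamma$ near which $\Gamma$ is a submanifold of positive dimension. It is a complex submanifold for every $J$. Hence the space $T_P\Gamma\subset\Hom_\R(P,T_yU/P)$ consists of maps commuting with $\cJ$, and is stable under $A\mapsto JA$. For a non-zero $A\in T_P\Gamma$ and $J,J'\in\cJ$ we obtain
\[
 J'(JA)=(JA)J'=JJ'A .
\]
So the elements of $\cJ$ commute on $\im A$, and the composition factors of $\im A$ are scalar. But $\im A$ is both a quotient of $P$ and a submodule of $T_yU/P$. These factors therefore occur twice in $T_yU$, a contradiction.

Thus $\Gamma$ is finite. The point $y$ has arbitrarily small neighbourhoods in $Z$ with connected non-singular part, so $\Gamma$ is one point.
\end{pf}

Let $d=\dim Z$. By the curve selection lemma, the tangent cone of $Z$ lies in $P$. Hence, in any holomorphic chart, a linear projection to $P$ restricts to a finite map $\pi:Z\to\C^d$. Near $y$, it is locally biholomorphic on the non-singular part of $Z$, and on every non-singular local branch.

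\subsection{Singularities in codimension one}

The Puiseux parametrization in the next proof is classical; compare \cite{St}.

\begin{lemma}\label{codim1}
Let $Z$ be an irreducible $\cJ$-analytic germ of dimension $d$. Suppose that $\Sing Z\subset D\subset Z$, where $D$ is a non-singular $\cJ$-analytic germ of dimension $d-1$. Then $Z$ is non-singular.
\end{lemma}

\begin{pf}
{\bf Step 1: parametrization.} Fix $I\in\cJ$. Choose $I$-holomorphic coordinates $(u,s,w)\in\C^{d-1}\times\C\times\C^{n-d}$ with $D=\{s=w=0\}$ and $P=\{w=0\}$. Over the part $s\ne0$ of a small polydisc, $\pi=(u,s)$ is a connected unramified covering, of some degree $m$. Therefore $Z$ is the image of an injective holomorphic map
\[
 \gamma(u,t)=(u,\ t^m,\ g(u,t)),\qquad g(u,0)=0 .
\]
The slopes of the tangent planes are bounded, so $\partial g/\partial t=O(t^{m-1})$ and $g=O(t^m)$. Subtracting from $w$ a holomorphic function of $(u,s)$, we arrange that $g=O(t^{m+1})$.

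If $m=1$, we are done. Assume that $m\ge2$. For each $m$-th root of unity $\epsilon\ne1$, write
\[
 g(u,\epsilon t)-g(u,t)=t^{k(\epsilon)}\bigl(c_\epsilon(u)+O(t)\bigr),
 \qquad k(\epsilon)>m,\quad c_\epsilon\not\equiv0 .
\]
Make the same construction for every $J\in\cJ$. Choose a point $y\in D$ where none of the finitely many vectors $c_\epsilon$, for any of the structures, vanishes. Translate the coordinates $u$ so that $y$ is the origin. In each chart, the limit tangent plane $P$ at $y$ is still $\{w=0\}$.

Fix $\epsilon\ne1$, and put $k=k(\epsilon)$ and $c=c_\epsilon(0)$. We shall show that each $J\in\cJ$ acts as $\pm I$ on both
\begin{equation}\label{twolines}
 P/T_yD\qquad\text{and}\qquad \C c\subset T_yU/P,
\end{equation}
with the same sign. This contradicts the vanishing of the defect at $y$.

\smallskip
{\bf Step 2: comparison of two sheets.} Fix $J$, and mark its data by primes. Let $\phi$ be the transition map from the $I$-chart to the $J$-chart. Its differential at $y$ induces real linear isomorphisms
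\[
 \lambda(s)=as+b\bar s\qquad\text{and}\qquad\Lambda
\]
from the $s$-line to the $s'$-line and from the $w$-space to the $w'$-space.

Fix $\theta\in\R$, put $t=re^{i\theta}$, and let $r\to0$. The points $p=\gamma(0,t)$ and $q=\gamma(0,\epsilon t)$ differ by $(0,0,t^kc)+o(r^k)$. Since $\phi$ is of class $C^1$, the difference $\phi(q)-\phi(p)$ is $O(r^k)$, and its $w'$-component is $\Lambda(t^kc)+o(r^k)$. Write $\phi(p)=\gamma'(u_1,t_1)$. Then
\begin{equation}\label{tone}
 t_1^{m'}=r^m\bigl(\lambda(e^{im\theta})+o(1)\bigr).
\end{equation}

The segment from $\pi'\phi(q)$ to $\pi'\phi(p)$ has length $O(r^k)$. As $k>m$, it does not meet $\{s'=0\}$. Lift it to $Z$, starting at $\phi(q)$. The lift ends at $\gamma'(u_1,\epsilon't_1)$ for some $m'$-th root of unity $\epsilon'$. The slopes of $Z$ tend to zero at $y$, so $w'$ changes by $o(r^k)$ along the lift. Therefore
\[
 g'(u_1,\epsilon't_1)-g'(u_1,t_1)=\Lambda(t^kc)+o(r^k).
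\]
In particular, $\epsilon'\ne1$ for small $r$. Pass to a sequence $r\to0$ along which $\epsilon'$ is constant, and put $k'=k'(\epsilon')$. Then
\begin{equation}\label{ttwo}
 t_1^{k'}\bigl(c'_{\epsilon'}(0)+o(1)\bigr)
 =r^k\bigl(\Lambda(e^{ik\theta}c)+o(1)\bigr).
\end{equation}
Comparing the orders in \eqref{tone} and \eqref{ttwo} gives $k'/m'=k/m$.

Let $\ell(\theta)$ be a continuous logarithm of $\lambda(e^{im\theta})$. In the limit, \eqref{tone} and \eqref{ttwo} show that $e^{-k\ell(\theta)/m}\Lambda(e^{ik\theta}c)$ is the product of some $c'_{\epsilon'}(0)$ and an $m'$-th root of unity. A continuous function of $\theta$ with finitely many values is constant. So there is a vector $c''\neq0$ such that
\begin{equation}\label{identity}
 \Lambda(e^{ik\theta}c)=e^{k\ell(\theta)/m}\,c''\qquad\text{for all }\theta\in\R .
\end{equation}

\smallskip
{\bf Step 3: periods.} The norm of the left side of \eqref{identity} has period $\pi/k$. The same is then true of
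\[
 |\lambda(e^{im\theta})|^2=|a|^2+|b|^2+2\operatorname{Re}\bigl(a\bar b\,e^{2im\theta}\bigr).
\]
As $k>m$, this forces $ab=0$. So $\ell(\theta)=\pm im\theta+\text{const}$, and \eqref{identity} becomes $\Lambda(e^{ik\theta}c)=e^{\pm ik\theta}\Lambda(c)$. Thus $\lambda$ and $\Lambda|_{\C c}$ are both complex linear or both antilinear. This is the required assertion about \eqref{twolines}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{c1}]
Let $Z$ be a branch of $M$, of dimension $d>0$. Let $\eta:\tilde Z\to Z$ be its normalization, and $\pi$ the finite projection of $Z$ onto a ball in $\C^d$ constructed above. Let $E\subset\tilde Z$ be the analytic set where $\pi\eta$ is not locally biholomorphic. At a point $z\in E$, the local branch $\eta(\tilde Z,z)$ must be singular. In particular, $\eta(E)\subset\Sing Z$.

Suppose that $E$ has a component of dimension $d-1$, and let $z$ be a general point of it. The germ $D$ of $\Sing Z$ at $\eta(z)$ is then non-singular of dimension $d-1$. It lies in the branch $\eta(\tilde Z,z)$ and contains the singular set of that branch. By Lemma \ref{codim1} the branch is non-singular, a contradiction.

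So $\pi\eta(E)$ has codimension at least $2$, and its complement in the ball is simply connected. Over this complement $\pi\eta$ is a connected unramified covering, hence has degree $1$. A finite bimeromorphic map onto a manifold is an isomorphism. Therefore $\pi$ is an isomorphism, and $Z$ is non-singular.
\end{pf}

\subsection{Hypercomplex pairs}

\begin{pf}[Proof of Theorem \ref{c1hyper}]
By Remark \ref{remdefect} and Theorem \ref{c1}, each branch $Z$ is a complex manifold for $I$ and for $J$. By continuity, $IJ=-JI$ on all of $TZ$.

We first show that these two structures are real analytically related. The transition map $\phi$ from an $I$-chart of $Z$ to a $J$-chart is a $C^1$ solution of the system $\Phi(d\phi)=0$, where $\Phi(A)$ is the anticommutator of $i$ and $A^{-1}iA$. Let $\Phi'$ be the derivative of $\Phi$ at $A=d\phi(p)$, for a point $p$. With $K=IJ$, we have
\[
 \Phi'(AB)=KB-IBJ+JBI+BK .
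\]
For a real rank one operator $B=\xi\otimes v$ this is non-zero, because $v,Iv,Jv,Kv$ are linearly independent. Let $\Phi'^*$ be the adjoint of $\Phi'$. Then $\phi$ is a weak solution of the analytic system $\operatorname{div}\bigl(\Phi'^*\Phi(d\phi)\bigr)=0$, which satisfies the strict Legendre--Hadamard condition near $p$. Weak $C^1$ solutions of such systems are real analytic (\cite{Mo}, Chapter 6). So $Z$ is a real analytic manifold with two anticommuting integrable complex structures. Such a manifold is hypercomplex \cite{K}.

The complexification of $Z$ at $x$ is both $(Z,I)\times(Z,-I)$ and $(Z,J)\times(Z,-J)$. As in \cite{V2}, let $\Psi_Z$ be the self-map of $(Z,I)$ obtained by projecting the axis $(Z,I)\times x$ to the axis $(Z,J)\times x$ and back. It is holomorphic, and its differential is $-(I+J)^2/4=1/2$. By Poincar\'e's linearization theorem, there is an $I$-holomorphic chart $\kappa_Z:Z\to T_xZ$, tangent to the identity, with $\kappa_Z\Psi_Z=\kappa_Z/2$.

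Let $Z'$ be another branch, and $W$ a branch of $Z\cap Z'$. By Theorem \ref{c1}, applied to $Z\cap Z'$, the germ $W$ is a complex submanifold for both structures. By construction, $\Psi_Z|_W=\Psi_W$. So $\kappa_Z\kappa_W^{-1}$ commutes with multiplication by $1/2$. It is therefore linear, and equals the inclusion $T_xW\subset T_xZ$. The same holds for $Z'$. Hence $\kappa_Z$ and $\kappa_{Z'}$ agree on $Z\cap Z'$, and map it onto a union $C_{ZZ'}$ of linear subspaces of $(T,I)$.

The local ring of the weak normalization is thus the ring of tuples $(f_Z)$ of holomorphic germs on the planes $T_xZ$ such that $f_Z=f_{Z'}$ on $C_{ZZ'}$. Let $A$ be the algebra of polynomial tuples with the same property:
\[
 A=\ker\Bigl(\bigoplus_Z\C[T_xZ]\longrightarrow\bigoplus_{Z\neq Z'}\C[C_{ZZ'}]\Bigr).
\]
It is graded, finite over $\C[T]$, and $A_0=\C$. By flatness, our local ring is $A\otimes_{\C[T]}\mathcal O_{T,0}$. This is the analytic local ring of $\operatorname{Spec}A$ at its vertex.
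\end{pf}

\end{document}
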